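\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem*{dualthm}{Theorem 1 (Dual version)}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\title{A short proof of the geometric lemma and of uniform Fourier restriction for complex polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of de Dios Pont's uniform Fourier restriction theorem for polynomial curves $\gamma:\C\to\C^d$ with the affine measure, in its full range of exponents. The estimate follows from Plancherel's theorem by cutting a set into separated pieces of small measure. No offspring curves, rescaling or Littlewood--Paley theory are needed.

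We also prove the underlying complex Dendrinos--Wright inequality directly, without compactness, by choosing a basis of largest determinant among the Taylor coefficients of $\gamma'$.
\end{abstract}

\tableofcontents

\section{Introduction}

Drury \cite{Dr} proved the sharp Fourier restriction theorem for curves in $\R^d$ with non-vanishing torsion, after work of Prestini \cite{Pr} and Christ \cite{Ch}. When the torsion is allowed to vanish one uses affine arclength, and for polynomial curves one asks for constants that depend only on the degree. Dendrinos and Wright \cite{DW} obtained such bounds in a partial range, by means of a lower bound for the Jacobian of $(t_1,\dots,t_d)\mapsto\sum\gamma(t_i)$. Stovall \cite{St} reached Drury's range.

For complex curves, special families were treated by Bak and Ham \cite{BH}. De Dios Pont \cite{dD} extended both the Jacobian bound and Stovall's theorem to all complex polynomial curves, and Meade \cite{Me} gave another treatment in $\C^3$. The thesis \cite{dDt}, of which we have consulted only the abstract, decomposes polynomial curves over local fields into perturbations of monomial curves, with applications that include restriction and decoupling.

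This paper gives new proofs of the two theorems of \cite{dD}. Beyond standard analysis, we use only the tableau formula for Schur polynomials, B\'ezout's inequality and the Marcinkiewicz interpolation theorem. Each is stated where it is needed.

\subsection{The affine measure}

Let $\gamma:\C\to\C^d$ be a polynomial curve of degree at most $N$, and put $D:=d(d+1)/2$. Its torsion and the associated measure on $\C$ are
\[
L(z):=\det[\gamma'(z),\dots,\gamma^{(d)}(z)],\qquad
d\lambda:=w(z)\,dz,\qquad w:=|L|^{2/D}=|L|^{\frac4{d^2+d}},
\]
where $dz$ is area. The \emph{complex affine arclength measure} is the push-forward $\lambda_\gamma:=\gamma_*\lambda$. (We omit the constant factor $1/d!$ used in \cite{dD}.) For $\bz=(z_1,\dots,z_d)$ we write
\[
\Sigma(\bz):=\sum_{i=1}^d\gamma(z_i),\qquad
J(\bz):=\det[\gamma'(z_1),\dots,\gamma'(z_d)],\qquad
v(\bz):=\prod_{i<j}(z_i-z_j).
\]
As a map of $\R^{2d}$, $\Sigma$ has Jacobian $|J|^2$.

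\subsection{The restriction problem}

The main theorem is the following. Fourier transforms and dot products on $\C^d$ are those of $\R^{2d}$.

\begin{thm}[\cite{dD}]\label{thm:restriction}
Let $N,d\ge1$ and suppose that
\[
p'=\frac{d(d+1)}2\,q,\qquad q>\frac{d^2+d+2}{d^2+d}.
\]
Then every polynomial curve $\gamma:\C\to\C^d$ of degree at most $N$ and every Schwartz function $g$ on $\C^d$ satisfy
\[
\|\hat g\|_{L^q(d\lambda_\gamma)}\le C_{N,d,p}\|g\|_{L^p(\C^d)}.
\]
\end{thm}

The cases $q=\infty$ and $L\equiv0$ are trivial, and we exclude them. Define the extension operator
\[
\E f(x):=\int_\C e^{2\pi i x\cdot\gamma(z)}f(z)\,d\lambda(z).
\]
By duality, with $P=q'$ and $Q=p'$, the theorem takes the following form.

\begin{dualthm}
If $D+1<Q<\infty$ and $\frac1P+\frac DQ=1$, then $\|\E f\|_{L^Q(\C^d)}\le C_{N,d,Q}\|f\|_{L^P(d\lambda)}$.
\end{dualthm}

The proof in \cite{dD} has three parts. The Jacobian bound is obtained by compactness and an induction over clusters of zeros of the torsion. Then, as in \cite{St}, Drury's iteration over offspring curves gives the estimate where the torsion is essentially constant. Finally the dyadic pieces are summed, using a square function estimate and a decay estimate between scales that rests on a multilinear inequality of Christ. We replace the first part by an application of Cramer's rule, and the other two by a single induction on the measure of a set.

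The closest precedent for that induction is the work of Ham and Lee \cite{HL}. They avoid offspring curves by applying the broad--narrow argument of Bourgain and Guth \cite{BG} to real curves. Their gain comes from rescaling short intervals, and it disappears on the line $1/P+D/Q=1$, which is where Theorem \ref{thm:restriction} lies. We cut the set on which $\E$ is tested into pieces of small \emph{measure}, which may have large diameter. The gain then comes from $P<Q$, and this is exactly the condition $Q>D+1$.

Several other ideas are borrowed. Splitting by mass to exploit $P<Q$ is familiar from Christ and Kiselev \cite{CK}, and testing on characteristic functions to reach a scaling line from Tao, Vargas and Vega \cite{TVV}. The $d$-fold product goes back to \cite{Pr,Ch}. The comparison with monomial curves on annuli and the use of Schur polynomials on narrow sectors are from \cite{dD}, and the bounded multiplicity of $\Sigma$ is used as in \cite{BH,dD}. Centring at the nearest zero and setting aside boundedly many scales follows \cite{CRW,DW}. Choosing a basis of maximal determinant is the device behind Auerbach's lemma.

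\subsection{Outline}

\begin{enumerate}
\item In Section \ref{sec:geometry} we cut $\C$ into boundedly many pieces on which $|L|$ is comparable to a monomial and $|J|$ has a lower bound.
\item In Section \ref{sec:analysis} we prove $\int|\E\chi_F|^Q\lesssim\lambda(F)^{Q-D}$ for subsets $F$ of one piece.
\begin{enumerate}
\item Plancherel's theorem gives a $d$-linear version of this bound for separated sets.
\item Apart from a small remainder, $F$ splits into four families of $K$ separated sets, each set of measure at most $2\lambda(F)/K$.
\item Hence the best constant $\mathcal A$ satisfies $\mathcal A\le CK^{D+1-Q}\mathcal A+C_K$. We take $K$ large and then interpolate.
\end{enumerate}
\end{enumerate}

\subsection{Notation}

The constants in $\lesssim$, $\sim$ and $O(1)$ depend only on $N$ and $d$, and in Section \ref{sec:analysis} also on $Q$. The open disc of centre $b$ and radius $r$ is $B(b,r)$. We write $b+\bz$ for $(b+z_1,\dots,b+z_d)$. A \emph{narrow sector} is a set $\{re^{i\phi}:r\ge0,\ |\phi-\theta|\le\frac1{2dN}\}$, and $e^{i\theta}$ is its axis. A \emph{generalized triangle} is an intersection of at most three open half-planes.

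\section{The partitioning lemma}\label{sec:geometry}

In this section we prove the geometric lemma of \cite{dD}.

\begin{thm}[\cite{dD}]\label{thm:geometry}
Suppose $L\not\equiv0$. There are $O(1)$ disjoint generalized triangles, whose closures cover $\C$, such that each triangle $T$ has the following properties. For some $b\notin T$, some $A,A'>0$ and some integers $0\le k\le dN$ and $0\le l\le N$,
\begin{equation}\label{eq:power}
|L(z)|\sim A|z-b|^k,\qquad|\gamma_1'(z)|\sim A'|z-b|^l\qquad(z\in T).
\end{equation}
Moreover,
\begin{equation}\label{eq:DW}\tag{DW}
|J(\bz)|\gtrsim|v(\bz)|\prod_{i=1}^d|L(z_i)|^{1/d}\qquad(\bz\in T^d),
\end{equation}
and $\Sigma$ is at most $N^d$-to-one on $T^d\setminus\{v=0\}$.
\end{thm}

The shape of the pieces and the estimate for $\gamma_1'$ are not needed for Theorem \ref{thm:restriction}. We include them to recover the whole statement in \cite{dD}.

We first treat monomial curves. We then show that, around any centre and at all but boundedly many scales, $J$ is close to the Jacobian of a monomial curve. A covering argument finishes the proof.

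\subsection{Preliminaries}

Put $\tilde J:=J/v$. Column operations express it through divided differences:
\[
\tilde J(\bz)=\pm\det\big[\gamma'[z_1],\ \gamma'[z_1,z_2],\ \dots,\ \gamma'[z_1,\dots,z_d]\big].
\]
So $\tilde J$ is a polynomial, and on the diagonal
\begin{equation}\label{eq:diagonal}
\tilde J(z,\dots,z)=c_dL(z),\qquad c_d=\pm\frac1{0!\,1!\cdots(d-1)!}.
\end{equation}
We will also use the rearrangement inequality: if $r_1\ge\dots\ge r_d>0$ and $n_1\ge\dots\ge n_d$, then $\prod_i r_{\sigma(i)}^{n_i}\le\prod_i r_i^{n_i}$ for every permutation $\sigma$.

\subsection{Model case: monomial curves}

An \emph{exponent} is an integer vector $\bn$ with $N>n_1>\dots>n_d\ge0$. Put $\nu_i:=n_i-(d-i)$ and $k:=\sum_i\nu_i$, so that $\nu_1\ge\dots\ge\nu_d\ge0$ and $k\le dN$. For $\bz\in(\C\setminus\{0\})^d$ let $r_1\ge\dots\ge r_d$ be the moduli $|z_j|$ in decreasing order, and define
\[
S_\bn(\bz):=\frac{\det(z_j^{n_i})_{i,j}}{v(\bz)},\qquad M_\bn(\bz):=\prod_{i=1}^d r_i^{\nu_i}.
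\]
Thus $S_\bn$ is the function $\tilde J$ of a curve with derivative $(z^{n_1},\dots,z^{n_d})$. It is the Schur polynomial of the partition $\nu$, and the tableau formula \cite{Fu1} reads
\[
S_\bn(\bz)=\sum_{t}\ \prod_{i=1}^d\prod_{j=1}^{\nu_i}z_{t(i,j)}.
\]
Here $t$ runs over all arrays $t(i,j)\in\{1,\dots,d\}$, with $1\le i\le d$ and $1\le j\le\nu_i$, that increase strictly in $i$ and weakly in $j$. In particular $S_\bn(z,\dots,z)=\kappa z^k$ with $1\le\kappa\le d^k$.

\begin{lemma}\label{lem:model}
We have $|S_\bn(\bz)|\lesssim M_\bn(\bz)$ and $M_\bn(\bz)\ge\prod_i|z_i|^{k/d}$. If all the $z_i$ lie in one narrow sector, then $|S_\bn(\bz)|\ge\frac12M_\bn(\bz)$.
\end{lemma}

\begin{proof}
By symmetry assume $|z_i|=r_i$. Since $t(i,j)\ge i$, each term of the tableau formula has modulus at most $M_\bn$, with equality for $t(i,j)=i$. This gives the first bound. For the second, take the geometric mean over $\sigma$ of the inequalities $M_\bn\ge\prod_i r_{\sigma(i)}^{\nu_i}$. For the third, use homogeneity to rotate the axis of the sector to $1$. Every term then has argument in $[-\frac12,\frac12]$, so its real part is at least half its modulus.
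\end{proof}

\subsection{The case of a fixed centre}

The next proposition is the main step.

\begin{prop}\label{prop:centre}
There is $\epsilon=\epsilon(N,d)\in(0,\frac12]$, and for every $b\in\C$ a set $\mathcal R_b$ of $O(1)$ positive numbers, with the following property. Call $r>0$ \emph{good} if it lies in none of the intervals $[\epsilon\rho,\rho/\epsilon]$, $\rho\in\mathcal R_b$. For every interval $I$ of good radii there are an exponent $\bn$ and a number $c\ne0$ such that
\begin{equation}\label{eq:approx}
|\tilde J(b+\bz)-cS_\bn(\bz)|\le\tfrac14|c|\,M_\bn(\bz)\qquad\text{whenever }|z_1|,\dots,|z_d|\in I.
\end{equation}
\end{prop}

\begin{proof}
Write $\gamma'(b+z)=\sum_{m=0}^{N-1}a_mz^m$. The vectors $a_m$ span $\C^d$, because $L\not\equiv0$. To each exponent attach the monomial
\[
V_\bn(r):=\big|\det[a_{n_1},\dots,a_{n_d}]\big|\,r^{n_1+\dots+n_d}.
\]
Two of these functions are either identical or agree for at most one $r>0$. Let $\mathcal R_b$ be the set of radii at which two non-identical ones agree.

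The interval $I':=\bigcup_{r\in I}[\epsilon r,r/\epsilon]$ does not meet $\mathcal R_b$, so a single $V_\bn$ is maximal throughout $I'$. For this $\bn$ put $c:=\det[a_{n_1},\dots,a_{n_d}]\ne0$, and expand
\[
a_m=\sum_{i=1}^d\alpha_{i,m}\,a_{n_i},\qquad\text{so that }\alpha_{i,n_i}=1.
\]
By Cramer's rule, $|\alpha_{i,m}|r^{m-n_i}$ is either zero or of the form $V_{\bn'}(r)/V_\bn(r)$. It is therefore at most $1$ on $I'$. Given $r\in I$, use this at $r/\epsilon$ if $m>n_i$ and at $\epsilon r$ if $m<n_i$. The result is
\begin{equation}\label{eq:small}
|\alpha_{i,m}|\,r^m\le\epsilon\,r^{n_i}\qquad(r\in I,\ m\ne n_i).
\end{equation}

In the basis $a_{n_1},\dots,a_{n_d}$, the $i$th coordinate of $\gamma'(b+z)$ is $\sum_m\alpha_{i,m}z^m$. Multilinearity of the determinant gives
\[
\tilde J(b+\bz)=c\sum_{\bm\in\{0,\dots,N-1\}^d}\alpha_{1,m_1}\cdots\alpha_{d,m_d}\,\frac{\det(z_j^{m_i})_{i,j}}{v(\bz)}.
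\]
The summand with $\bm=\bn$ is $S_\bn(\bz)$, and those in which $\bm$ has a repeated entry vanish. For any other $\bm$, define $\sigma$ so that $m_i$ is the $\sigma(i)$th largest entry of $\bm$. By Lemma \ref{lem:model}, then \eqref{eq:small}, then rearrangement, the modulus of the summand is
\[
\lesssim\frac{\prod_i|\alpha_{i,m_i}|\,r_{\sigma(i)}^{m_i}}{\prod_i r_i^{d-i}}
\le\epsilon\,\frac{\prod_i r_{\sigma(i)}^{n_i}}{\prod_i r_i^{d-i}}
\le\epsilon\,M_\bn(\bz).
\]
There are at most $N^d$ summands, so \eqref{eq:approx} holds if $\epsilon$ is small in terms of $N$ and $d$.
\end{proof}

\begin{example}
Let $\gamma'(z)=(1,z^2+\tau z)$ with $\tau\ne0$, and $b=0$. The non-zero monomials $V_\bn$ are $|\tau|r$ and $r^2$, so $\mathcal R_0=\{|\tau|\}$. The function $-\tilde J=z_1+z_2+\tau$ is modelled by $\tau$ well below this radius, and by $z_1+z_2$ well above it. As $\tau$ varies, the excluded scales move but their number stays the same.
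\end{example}

The proposition yields \eqref{eq:DW} on two kinds of sets.

\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item[(a)] In the setting of Proposition \ref{prop:centre}, $|L(b+z)|\sim|c||z|^k$ for $|z|\in I$. For every narrow sector $\Gamma$, \eqref{eq:DW} holds on $\{b+z:z\in\Gamma,\ |z|\in I\}$.
\item[(b)] There is $\eta=\eta(N,d)\in(0,\frac12]$ such that, if $L$ has no zero in a disc $B(b,t)$, then $|L|\sim|L(b)|$ and \eqref{eq:DW} hold on $B(b,\eta t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:diagonal}, the diagonal case of \eqref{eq:approx} is
\begin{equation}\label{eq:torsion}
|c_dL(b+z)-c\kappa z^k|\le\tfrac14|c||z|^k\qquad(|z|\in I).
\end{equation}
This proves the first claim. If the $z_i$ also lie in $\Gamma$, then \eqref{eq:approx} and Lemma \ref{lem:model} give
\[
|\tilde J(b+\bz)|\ge\tfrac14|c|M_\bn(\bz)\ge\tfrac14|c|\prod_i|z_i|^{k/d}\sim\prod_i|L(b+z_i)|^{1/d}.
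\]

(b) The radii that are not good have measure $O(1)$ with respect to $dr/r$. So, for $\eta$ small, there is a good $r\in(\eta t,t)$. Take $I=\{r\}$. By \eqref{eq:torsion} and Rouch\'e's theorem, $L$ has exactly $k$ zeros in $B(b,r)$. Hence $k=0$ and $S_\bn=M_\bn=1$. Now \eqref{eq:approx} says that $|\tilde J(b+\bz)-c|\le|c|/4$ when all $|z_i|=r$. By the maximum principle in each variable, the same holds when all $|z_i|\le r$. Thus $|\tilde J|\sim|c|$ on $B(b,r)^d$, and both claims follow from \eqref{eq:diagonal}.
\end{proof}

\subsection{A uniform covering}

\begin{proof}[Proof (of \eqref{eq:power} and \eqref{eq:DW} in Theorem \ref{thm:geometry})]
Call a set \emph{admissible} if \eqref{eq:power} and \eqref{eq:DW} hold on it, with a centre outside the set. Subsets of admissible sets are admissible. Let $Z$ consist of $0$ and the zeros of the non-zero polynomial $L\gamma_1'$, so that $\#Z=O(1)$. We cover $\C\setminus Z$ by $O(1)$ admissible convex polygons, possibly unbounded.

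\emph{Good scales.} Fix $b\in Z$, and add to $\mathcal R_b$ the distances $|b-b'|$ for $b'\in Z\setminus\{b\}$. Proposition \ref{prop:centre} remains true for this larger set. Let $I=(r_-,r_+)$ be one of the $O(1)$ maximal intervals of good radii. For each $b'\in Z$, either $|z-b'|\sim|z-b|$ on the whole annulus $|z-b|\in I$, or $|z-b'|\sim|b-b'|$ on the whole annulus. Factoring $\gamma_1'$ gives its estimate in \eqref{eq:power} there. So, by Lemma \ref{lem:sets}(a), for each narrow sector $\Gamma$ with axis $e^{i\theta}$ the polygon
\[
\{b+z:\ z\in\Gamma,\ r_-<\operatorname{Re}(e^{-i\theta}z)<r_+/2\}
\]
is admissible. Here we used that $|z|/2\le\operatorname{Re}(e^{-i\theta}z)\le|z|$ on $\Gamma$. For the same reason, $O(1)$ of these polygons cover the annulus $2r_-<|z-b|<r_+/2$.

\emph{Remaining scales.} Suppose that $z\notin Z$ has not been covered, and let $b$ be a point of $Z$ nearest to it. Then $z$ lies in one of the $O(1)$ sets
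\[
X_{b,\rho}:=\{z:\ \dist(z,Z)=|z-b|\in[\epsilon\rho/2,\,2\rho/\epsilon]\},\qquad b\in Z,\ \rho\in\mathcal R_b.
\]
For every $\zeta\in X_{b,\rho}$ the disc $B(\zeta,\eta\epsilon\rho/2)$ is admissible, with $k=l=0$ and centre $b$. Indeed, Lemma \ref{lem:sets}(b) applies to $B(\zeta,\epsilon\rho/2)$, and the modulus of each linear factor of $\gamma_1'$ varies by a factor of at most $3$ on the smaller disc. Take a grid of closed squares of side $\eta\epsilon\rho/4$. Only $O(1)$ of them meet $X_{b,\rho}$, and each of these lies in such a disc. This completes the cover.

The lines containing the sides of all these polygons cut the plane into $O(1)$ open convex cells, each contained in one of the polygons. Cutting the cells along diagonals gives the generalized triangles.
\end{proof}

\subsection{Multiplicity of the $\Sigma$ map}

By \eqref{eq:power} and \eqref{eq:DW}, $J$ does not vanish on $T^d\setminus\{v=0\}$. So $\Sigma$ is a local diffeomorphism there, and every solution of $\Sigma(\bz)=\xi$ in that set is isolated. B\'ezout's inequality \cite[Example 12.3.1]{Fu2} says that $d$ polynomial equations of degree at most $N$ have at most $N^d$ isolated solutions in $\C^d$. This finishes the proof of Theorem \ref{thm:geometry}. \qed

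\section{Uniform restriction}\label{sec:analysis}

Fix $D+1<Q<\infty$. Then $Q>2d$, because $D+1-2d=(d-1)(d-2)/2\ge0$. Fix a triangle $T$ from Theorem \ref{thm:geometry}, and translate the parameter so that its centre is $b=0$. All sets below are measurable.

\subsection{An estimate for separated sets}

\begin{defi}
Let $\delta>0$. Two sets $F,F'\subset T$ are \emph{$\delta$-separated} if
\[
|z-z'|^2\sqrt{w(z)w(z')}\ge\delta\qquad\text{for all }z\in F,\ z'\in F'.
\]
\end{defi}

\begin{lemma}\label{lem:multilinear}
If $F_1,\dots,F_d\subset T$ are pairwise $\delta$-separated and $\lambda(F_i)\le\mu<\infty$ for all $i$, then
\[
\int_{\C^d}\prod_{i=1}^d|\E\chi_{F_i}|^{Q/d}\lesssim(\mu/\delta)^{D-d}\,\mu^{Q-D}.
\]
\end{lemma}

\begin{proof}
Put $\mathbf F:=F_1\times\dots\times F_d$ and $W(\bz):=\prod_i w(z_i)$. We have $|L|^{2/d}=w\cdot w^{(d-1)/2}$, and there are $D-d$ pairs $i<j$. So the square of \eqref{eq:DW} gives
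\[
|J(\bz)|^2\gtrsim W(\bz)\prod_{i<j}\Big(|z_i-z_j|^2\sqrt{w(z_i)w(z_j)}\Big)\ge\delta^{D-d}\,W(\bz)\qquad(\bz\in\mathbf F).
\]
Note that $\mathbf F\subset T^d\setminus\{v=0\}$. The change of variables $\xi=\Sigma(\bz)$ shows that $\prod_i\E\chi_{F_i}$ is the inverse Fourier transform of
\[
H(\xi):=\sum_{\bz\in\mathbf F,\ \Sigma(\bz)=\xi}\frac{W(\bz)}{|J(\bz)|^2},
\]
and this sum has at most $N^d$ terms. By Plancherel, Cauchy--Schwarz and the same change of variables,
\[
\int\prod_i|\E\chi_{F_i}|^2=\int H^2\le N^d\int_{\mathbf F}\frac{W^2}{|J|^2}\lesssim\delta^{d-D}\int_{\mathbf F}W\le\delta^{d-D}\mu^d.
\]
Since $|\E\chi_{F_i}|\le\mu$, raising the exponent from $2$ to $Q/d$ costs a factor of at most $\mu^{Q-2d}$.
\end{proof}

\subsection{Splitting a set by measure}

\begin{lemma}\label{lem:split}
Let $F\subset T$ be bounded, with $\mu:=\lambda(F)>0$, and let $K\ge1$ be an integer. Then $F$ can be partitioned into sets $F_0$ and $F_{s,j}$ $(1\le s\le4,\ 1\le j\le K)$, possibly empty, such that:
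\begin{enumerate}
\item[(i)] each set has $\lambda$-measure at most $2\mu/K$;
\item[(ii)] for each $s$, the sets $F_{s,1},\dots,F_{s,K}$ are pairwise $\delta$-separated, with $\delta\gtrsim\mu/K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a coordinate in which $\lambda$ is comparable to area. Let $a:=k/D\ge0$, so that $\sqrt{w(z)}\sim A^{1/D}|z|^a$ on $T$ by \eqref{eq:power}. Define
\[
u(z):=A^{1/D}|z|^az.
\]
This is a $C^1$ homeomorphism of the plane, whose derivative has singular values $A^{1/D}|z|^a$ and $(1+a)A^{1/D}|z|^a$. Its Jacobian is therefore comparable to $w$ on $T$. Hence we can choose $h\sim(\mu/K)^{1/2}$ so that $\lambda(T\cap u^{-1}(Y))\le\mu/K$ for every set $Y$ of area at most $\pi h^2$.

Let $F_0:=F\cap\{|u|<h\}$. Tile the plane by half-open squares of side $h$, and give them four colours according to the parities of their row and column. Distinct squares of the same colour are at distance at least $h$. The preimages of the squares under $u$ cut $F\setminus F_0$ into finitely many cells. Each cell, and also $F_0$, has $\lambda$-measure at most $\mu/K$.

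For each colour $s$, distribute the cells of that colour among $K$ groups $F_{s,1},\dots,F_{s,K}$, always adding the next cell to a group of least measure. Such a group has measure at most $\mu/K$ before the addition. This proves (i).

For (ii), let $z,z'$ lie in different cells of the same colour, with $|z'|\le|z|$. If $|z|\ge2|z'|$, then $|z-z'|\ge|z'|$, so
\[
|z-z'|^2\sqrt{w(z)w(z')}\gtrsim|z'|^2A^{2/D}|z'|^{2a}=|u(z')|^2\ge h^2.
\]
If $|z|<2|z'|$, the mean value inequality on the closed disc of radius $|z|$ about $0$ gives
\[
h^2\le|u(z)-u(z')|^2\lesssim|z-z'|^2A^{2/D}|z|^{2a}\sim|z-z'|^2\sqrt{w(z)w(z')}.\qedhere
\]
\end{proof}

\subsection{Induction on the measure}

\begin{prop}\label{prop:restricted}
Every $F\subset T$ of finite $\lambda$-measure satisfies $\displaystyle\int_{\C^d}|\E\chi_F|^Q\lesssim\lambda(F)^{Q-D}$.
\end{prop}

\begin{proof}
Fix $R>0$, and let $\mathcal A\ge0$ be the least constant such that
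\begin{equation}\label{eq:best}
\int_{|x|\le R}|\E\chi_F(x)|^Q\,dx\le\mathcal A\,\lambda(F)^{Q-D}\qquad\text{for all }F\subset T\cap B(0,R).
\end{equation}
It is finite, since $|\E\chi_F|^Q\le\lambda(F)^Q\le\lambda(B(0,R))^D\lambda(F)^{Q-D}$. We show that $\mathcal A\lesssim1$.

Let $K\ge d$ be an integer. Any complex numbers $y_1,\dots,y_K$ satisfy the broad--narrow inequality
\begin{equation}\label{eq:broad}
|y_1+\dots+y_K|\le(d-1)\max_j|y_j|+K\max_{j_1<\dots<j_d}|y_{j_1}\cdots y_{j_d}|^{1/d}.
\end{equation}
Indeed, apart from the $d-1$ largest, each $|y_j|$ is at most the geometric mean of the $d$ largest.

Take $F\subset T\cap B(0,R)$ with $\mu:=\lambda(F)>0$, and split it by Lemma \ref{lem:split}. Applying \eqref{eq:broad} to each of the four colours bounds $|\E\chi_F|$ by a sum of nine terms. Take $Q$th powers, and then bound the maxima by sums:
\[
|\E\chi_F|^Q\lesssim|\E\chi_{F_0}|^Q+\sum_{s,j}|\E\chi_{F_{s,j}}|^Q
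+K^Q\sum_s\sum_{j_1<\dots<j_d}\prod_{i=1}^d|\E\chi_{F_{s,j_i}}|^{Q/d}.
\]
The implicit constant does not depend on $K$. Now integrate over $|x|\le R$. By \eqref{eq:best}, each of the first $4K+1$ terms contributes at most $\mathcal A(2\mu/K)^{Q-D}$. There are at most $4K^d$ products, and by Lemma \ref{lem:multilinear} each has integral $\lesssim K^{D-d}\mu^{Q-D}$. Dividing by $\mu^{Q-D}$ and taking the supremum over $F$, we obtain
\[
\mathcal A\le CK^{D+1-Q}\mathcal A+CK^{Q+D},\qquad C=C(N,d,Q).
\]
As $Q>D+1$, we can fix $K=K(N,d,Q)$ with $CK^{D+1-Q}\le\frac12$. Then $\mathcal A\le2CK^{Q+D}$ for every $R$.

For a general $F\subset T$ of finite measure, $\E\chi_{F\cap B(0,R)}\to\E\chi_F$ pointwise as $R\to\infty$. The proposition follows from Fatou's lemma.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:restriction})]
The relation $1/P+D/Q=1$ means that $Q/P=Q-D$. The $O(1)$ triangles cover $\C$ up to a null set, so Proposition \ref{prop:restricted} and the triangle inequality give
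\begin{equation}\label{eq:restricted}
\|\E\chi_F\|_{L^Q}\lesssim\lambda(F)^{1/P}
\end{equation}
for every $F\subset\C$ of finite $\lambda$-measure and every $Q\in(D+1,\infty)$.

We use the Marcinkiewicz theorem in the following form \cite[Chapter V, \S3]{SW}. Suppose that a linear operator satisfies \eqref{eq:restricted} for two pairs $(P_0,Q_0)$ and $(P_1,Q_1)$ in $(1,\infty)^2$, with $P_0\ne P_1$ and $Q_0\ne Q_1$. Then it is bounded from $L^P$ to $L^Q$ whenever $P\le Q$ and $(1/P,1/Q)$ lies on the open segment joining the points $(1/P_i,1/Q_i)$. The bound depends only on the exponents and the two constants.

Given $Q\in(D+1,\infty)$, apply this with $D+1<Q_0<Q<Q_1<\infty$ and $1/P_i=1-D/Q_i$. The condition $P\le Q$ holds because $Q/P=Q-D>1$. This proves the dual version, and hence the theorem.
\end{proof}

\end{document}
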